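\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Scattering for gKdV down to the scaling regularity]{Large data scattering for the defocusing supercritical generalized KdV equation down to the scaling regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\partial_tu+\partial_x^3u-\partial_x(u^{k+1})=0$ for even $k>4$, whose critical Sobolev index is $s_k=\frac12-\frac2k$. We prove that all data in $H^s(\R)$, $s_k<s\le1$, give global solutions that scatter in $H^s$, with a polynomial bound on the scattering norm. At the endpoint we prove global existence and scattering for all $u_0\in H^{s_k}(\R)$ with $|x|^{1/2}u_0\in L^2(\R)$. Neither smallness nor an a priori bound is assumed.
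\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real solutions of the initial value problem for the defocusing generalized Korteweg--de Vries (gKdV) equation
\begin{equation}\label{gkdv}
\begin{cases}
\partial_tu+\partial_x^3u-\partial_x(u^{k+1})=0,\qquad x,t\in\R,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
with $k>4$ an even integer. The flow preserves the mass $\int u^2\,dx$ and the energy
\[
E[u]=\int\Big(\frac12u_x^2+\frac1{k+2}u^{k+2}\Big)dx .
\]
The equation is invariant under the scaling
\begin{equation}\label{scaling}
u(t,x)\longmapsto\lambda^{2/k}u(\lambda^3t,\lambda x),
\end{equation}
which preserves the norm of $\dot H^{s_k}$, $s_k=\frac12-\frac2k$. Thus the critical regularity lies strictly between those of the two conserved quantities.

Kenig, Ponce and Vega \cite{KPV93} proved local well-posedness in $H^s$ for $s\ge s_k$, and global well-posedness for small critical data; see also \cite{FP}. For large data the conservation laws give global solutions in $H^1$. Farah, Linares and Pastor \cite{FLP} obtained global existence for $s>\frac{4(k-1)}{5k}$ by the $I$-method.

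The large data scattering theory rests on Tao's observation \cite{Tao} that the center of energy moves to the left faster than the center of mass. Dodson \cite{Dodson} used it to prove scattering in $L^2$ when $k=4$. For even $k>4$, Farah, Linares, Pastor and Visciglia \cite{FLPV} proved that all $H^1$ solutions of \eqref{gkdv} scatter in $H^1$. Their compactness and rigidity argument gives no explicit bound. Energy space results for Benjamin--Ono and fractional dispersion followed in \cite{KK,CLS}. We know of no earlier scattering result for \eqref{gkdv} that covers all large data in a Sobolev space below $H^1$.

Let $U(t)=e^{-t\partial_x^3}$. A global solution \emph{scatters in $H^s$} if there are $\phi^\pm\in H^s$ with
\[
\lim_{t\to\pm\infty}\|u(t)-U(t)\phi^\pm\|_{H^s}=0 .
\]
Our first result extends the theorems of \cite{FLPV} and \cite{FLP} to every index above scaling. For $k=6$, for instance, it gives $s>\frac16$, where \cite{FLPV} requires $s=1$ and \cite{FLP} requires $s>\frac23$.

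\begin{theorem}\label{main}
Let $k>4$ be even and $s_k<s\le1$. For every $u_0\in H^s(\R)$ the solution of \eqref{gkdv} is global and scatters in $H^s$. Moreover,
\[
\|u\|_{L_x^{5k/4}L_t^{5k/2}}\le(2+\|u_0\|_{H^s})^{C(k,s)} .
\]
\end{theorem}

The second result concerns the critical index itself.

\begin{theorem}\label{endpoint}
Let $k>4$ be even. There is $b_k>0$ with the following property. Let $u_0\in H^{s_k}(\R)$ satisfy one of the conditions
\begin{itemize}
\item[(i)] $\displaystyle\int|x|\,u_0^2\,dx<\infty$;
\item[(ii)] $\displaystyle\int|\xi|^{2s_k}e^{b_k\sqrt{\log(2+|\xi|)}}\,|\widehat{u_0}(\xi)|^2d\xi<\infty$.
\end{itemize}
Then the solution of \eqref{gkdv} is global and scatters in $H^{s_k}$.
\end{theorem}

Condition (i) asks for no additional smoothness. It holds for all compactly supported data in $H^{s_k}$. To treat it we use the following criterion, in which $P_N$ is a Littlewood--Paley projection.

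\begin{theorem}\label{criterion}
There is $\varepsilon_k>0$ such that the following holds. Let $u$ be the solution with data $u_0\in H^{s_k}(\R)$, and let $[0,T_+)$ be its forward lifespan. If
\[
\limsup_{N\to\infty}\ \sup_{0\le t<T_+}N^{s_k}\|P_Nu(t)\|_{L^2}\le\varepsilon_k,
\]
then $T_+=\infty$ and $u$ scatters forward in time in $H^{s_k}$.
\end{theorem}

It is natural to conjecture that all data in $\dot H^{s_k}$ scatter. We do not prove this, even for finite mass; see Remark \ref{open}.

The scheme of the proof of Theorem \ref{main} is that of Su and Zhao \cite{SZ}, who proved scattering for the defocusing cubic Schr\"odinger equation in $H^s(\R^3)$, $s>\frac12$; see \cite{MMSZ,Wang} for related work. They pair high frequency mass with low frequency energy in an interaction functional. An induction on frequency then removes a polynomial loss from the $I$-method of \cite{CKSTT}. Bilinear estimates derived from interaction identities go back to Planchon and Vega \cite{PV}. Splitting the errors in localized conservation laws into fluxes and sources, by dividing symbols, is an idea used by Ifrim and Tataru \cite{IT}.

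Three further ingredients are needed for gKdV. First, the induction must start from a polynomial spacetime bound, which for the Schr\"odinger equation is the interaction Morawetz inequality. Tao's formula loses its sign when it is localized in space. We repair this, up to small errors, with a quartic correction. Second, we handle the derivative in the nonlinearity through a symmetry of the error terms, which forces a null structure. Third, for Theorem \ref{endpoint}(i) we introduce an almost monotone combination of mass and energy with weights depending on $x/t$. It combines Kato's weighted identities \cite{Kato} with the algebra behind Tao's formula.

The paper is organized as follows. Section \ref{sec2} contains notation and the local theory. The Morawetz estimate is proved in Section \ref{sec3} and the bilinear estimates in Section \ref{sec4}. In Section \ref{sec5} we prove Theorems \ref{main}, \ref{endpoint}(ii) and \ref{criterion}. Section \ref{sec6} is devoted to Theorem \ref{endpoint}(i).

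\section{Notation and preliminaries}\label{sec2}

Throughout, $k\ge6$ is even and
\[
\sigma=s_k,\qquad f(u)=u^{k+1},\qquad\theta=\frac{k+4}{k+2},\qquad\gamma=\frac1{k+2}.
\]
Note that $\theta^2<3$. We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $D^s$ for the multiplier $|\xi|^s$, and $\tau_h\phi(x)=\phi(x+h)$. A subscript $I$ in a mixed norm restricts time to the interval $I$. We set $X(I)=L_x^{5k/4}L_I^{5k/2}$. Constants denoted by $C$ or implied by $\lesssim$ depend only on $k$ unless stated otherwise.

The letters $M,N$ denote dyadic numbers. Fix an even $\varphi\in C_c^\infty$ with $0\le\varphi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_{\le N}$ have symbol $\varphi(\xi/N)$, and put $P_{>N}=1-P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$. Let $P_N^\pm$ be the part of $P_N$ supported in $\pm\xi>0$. We abbreviate $u_{\le N}=P_{\le N}u$, $u_N^\pm=P_N^\pm u$, and so on. Since $u$ is real, $u_N^-=\overline{u_N^+}$. Finally, $A\ge100k^2$ is a dyadic constant depending only on $k$, fixed in the proof of Proposition \ref{recursion}, and $\Theta=A^9$.

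\begin{lemma}
If $z_t+z_{xxx}=\partial_xF$ on $I\ni t_0$, then
\begin{align}
\|z\|_{L_I^\infty L_x^2}+\|z\|_{L_x^5L_I^{10}}+\|z_x\|_{L_x^\infty L_I^2}&\lesssim\|z(t_0)\|_2+\|F\|_{L_x^1L_I^2},\label{lin1}\\
\|z\|_{L_x^kL_I^{3k}}+\|z\|_{L^{2k}_{I,x}}&\lesssim\|D^\sigma z(t_0)\|_2+\|D^\sigma F\|_{L_x^1L_I^2},\label{lin2}\\
\|z\|_{L_I^6L_x^\infty}&\lesssim\|z(t_0)\|_2+\|D^{-1/4}\partial_xF\|_{L_I^{4/3}L_x^1}.\label{lin3}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{lin1} see \cite[Section 3]{KPV93}. Interpolation of the smoothing and maximal estimates proved there gives
\[
\|D^{1-5/p}U(t)\phi\|_{L_x^pL_t^q}\lesssim\|\phi\|_2,\qquad\tfrac1q=\tfrac12-\tfrac2p,\quad4\le p\le\infty .
\]
Take $p=k$ and $p=2k$, and use Sobolev embedding in $t$ together with $D_t^\nu U(t)\phi=D^{3\nu}U(t)\phi$. This proves \eqref{lin2} for $F=0$. Also, $U(t):L^2\to L_t^6L_x^\infty$ and $D^{1/4}U(t):L^2\to L_t^4L_x^\infty$ are bounded \cite{KPV89}. The inhomogeneous estimates follow by duality and the Christ--Kiselev lemma. For \eqref{lin2} we use its version for maps $L_x^{p_2}L_t^{q_2}\to L_x^{p_1}L_t^{q_1}$, which holds when $\max(p_2,q_2)<\min(p_1,q_1)$ \cite{MR,BP}.
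\end{proof}

H\"older's inequality and the fractional Leibniz and chain rules of \cite[Appendix]{KPV93} give
\begin{equation}\label{leibniz}
\|D^sf(u)\|_{L_x^1L_I^2}\lesssim_s\|u\|_{X(I)}^k\|D^su\|_{L_x^5L_I^{10}},\qquad0\le s\le1,
\end{equation}
where $D^1$ is read as $\partial_x$. The resulting local theory is as follows; see \cite{KPV93,FP} and \cite[Section 3]{FLPV}.

\begin{proposition}[Local theory]\label{local}
Each $u_0\in H^\sigma$ generates a unique maximal solution $u\in C((T_-,T_+);H^\sigma)$ with $u\in X(I)$ and $u,D^\sigma u\in L_x^5L_I^{10}$ on compact subintervals $I$. Its mass is conserved. On each such $I$, the solution depends continuously on $u_0\in H^\sigma$ in these norms, and so do $f(u),D^\sigma f(u)\in L_x^1L_I^2$. If $u_0\in H^\infty$, then $u\in C(\R;H^\infty)$.

If $u_0\in H^s$, $\sigma\le s\le1$, and $\|u\|_{X([0,T_+))}<\infty$, then $T_+=\infty$, $u\in C([0,\infty);H^s)$, and $u$ scatters forward in $H^s$.
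\end{proposition}

For the last assertion, one splits $[0,T_+)$ into finitely many intervals with small $X$ norm. Then \eqref{lin1} and \eqref{leibniz} give $f(u),D^sf(u)\in L_x^1L^2_{[0,T_+)}$, so $U(-t)u(t)$ converges in $H^s$ as $t\to T_+$. Negative times are covered by the symmetry $u(t,x)\mapsto u(-t,-x)$. We call solutions with $H^\infty$ data \emph{smooth}.

For a real function $v$ define $\rho=v^2$ and
\[
e=\frac{v_x^2}2+\frac{v^{k+2}}{k+2},\qquad j=3v_x^2+\frac{2k+2}{k+2}v^{k+2},\qquad q=\frac32v_{xx}^2+2(k+1)v^kv_x^2+\frac12v^{2k+2}.
\]
If $v_t+v_{xxx}=\partial_x(f(v)+g)$, direct computation gives (compare \cite{Tao})
\begin{equation}\label{laws}
\rho_t+\rho_{xxx}=j_x+2vg_x,\qquad e_t+e_{xxx}=q_x+v_xg_{xx}+f(v)g_x .
\end{equation}
When $u$ solves \eqref{gkdv}, this applies to $v=u_{\le N}$ with
\[
g=g_N:=P_{\le N}f(u)-f(u_{\le N}).
\]

We measure a function at frequency $N$ by the scale invariant quantities
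\[
\kappa_N(\phi)=N^{2\sigma-2}E[\phi_{\le N}],\qquad c_N(\phi)=\sum_{M\le N}(M/N)^{1/k}M^\sigma\|\phi_M\|_2 .
\]
If $M<N$, then $\phi_{\le M}=P_{\le M}\phi_{\le N}$. By Jensen's inequality,
\begin{equation}\label{jensen}
e(\phi_{\le M})\lesssim|\cK|*e(\phi_{\le N}),\qquad\kappa_M\lesssim(N/M)^{2}\kappa_N,
\end{equation}
where $\cK$ is the kernel of $P_{\le M}$. Bernstein's inequality and $\|v\|_\infty^{k/2+2}\lesssim\int|v|^{k/2+1}|v_x|\lesssim E[v]$ give
\begin{equation}\label{sup}
N^\sigma\|\phi_N^\pm\|_2+N^{-2/k}\|\phi_N^\pm\|_\infty\lesssim\kappa_N^{1/2},\qquad N^{-2/k}\|\phi_{\le N}\|_\infty\lesssim\kappa_N^{2/(k+4)} .
\end{equation}
Conversely, since $\frac{2-2\sigma}{k+2}=\frac12-\frac1{k+2}-\sigma\ge\frac1k$, Bernstein's and Young's inequalities give
\begin{equation}\label{env}
\kappa_N\lesssim c_N^2+c_N^{k+2},\qquad\sum_Nc_N(\phi)^2\lesssim\|\phi\|_{\dot H^\sigma}^2 .
\end{equation}

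\section{A quantitative interaction Morawetz estimate}\label{sec3}

In this section we show that if the high frequencies of a solution are under control, then the low frequencies obey a polynomial spacetime bound. Put $r=\frac43(k-1)$, so that $6\le k<r<\frac32k$.

\begin{proposition}\label{morawetz}
Let $u$ be a smooth solution, $J$ a compact interval and $m\ge2$. If
\[
\|u\|_{L_J^\infty L_x^2}+\|u_{>1}\|_{L_J^6L_x^\infty}+\|u_{>1}\|_{L_J^rL_x^\infty}\le m,
\]
then $\|u\|_{L_J^6L_x^\infty}+\|u\|_{L_J^kL_x^\infty}\le m^C$.
\end{proposition}

\begin{proof}
Let $v=u_{\le A}$, $g=g_A$ and $L=1+\int_J\|u\|_\infty^k\,dt$. For $R\ge1$ set $b(x)=e^{-x^2/R^2}$, $Q(x)=\int_0^xb$, and
\[
\cI(t)=\iint Q(x-y)\rho(x)e(y)\,dx\,dy,\qquad[\phi,\psi]=\iint b(x-y)\phi(x)\psi(y)\,dx\,dy,
\]
with the densities computed on $v$. Bernstein's inequality gives $|\cI|\le Rm^C$.

Since $P_{\le A}f(u_{\le1})=f(u_{\le1})$, we have
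\[
g=P_{\le A}\big(f(u)-f(u_{\le1})\big)-\big(f(v)-f(u_{\le1})\big).
\]
Hence $\|g\|_2\lesssim m\|u_{>1}\|_\infty\|u\|_\infty^{k-1}$ and $\int_J\|g\|_2\,dt\lesssim m^2L^{1-1/k}$. The spectrum of $g$ is bounded. When $\cI$ is differentiated by means of \eqref{laws}, the third order terms cancel. Therefore
\begin{equation}\label{mor1}
\int_J\big([\rho,q]-[j,e]\big)dt\le m^CRL^{1-1/k}.
\end{equation}

\emph{Step 1: completing squares.} Put
\[
V_1=v_{xx}(x)v(y)-v(x)v_{xx}(y),\qquad V_2=v^{k+1}(x)v(y)-v(x)v^{k+1}(y).
\]
We use the identities
\begin{equation}\label{ids}
vv_{xx}=\tfrac12\rho_{xx}-v_x^2,\qquad v^{k+1}v_{xx}=\tfrac1{k+2}(v^{k+2})_{xx}-(k+1)v^kv_x^2 .
\end{equation}
With $\mathcal R=[\rho_{xx},\frac14\rho_{xx}-v_x^2]$, and with $b=b(x-y)$ in the double integrals, they give
\begin{align*}
\tfrac12\iint bV_1^2&=[v^2,v_{xx}^2]-[v_x^2,v_x^2]-\mathcal R,\\
\tfrac12\iint bV_2^2&=[v^2,v^{2k+2}]-[v^{k+2},v^{k+2}],\\
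\tfrac12\iint bV_1V_2&=[v_x^2,v^{k+2}]-(k+1)[v^2,v^kv_x^2]-\tfrac{k}{2(k+2)}[\rho_{xx},v^{k+2}].
\end{align*}
Since $|b''|\lesssim R^{-2}$, it follows that
\begin{align*}
[\rho,q]-[j,e]={}&\iint b\Big(\frac34V_1^2-\frac\theta2V_1V_2+\frac14V_2^2\Big)+(2-\theta)(k+1)[v^2,v^kv_x^2]\\
&+\frac{k^2}{2(k+2)^2}[v^{k+2},v^{k+2}]+\frac32\mathcal R+O\big(R^{-2}m^4\|u\|_\infty^k\big).
\end{align*}
The first line is nonnegative because $\theta^2<3$. As $\|v_x\|_\infty\lesssim\|v\|_\infty$, we have $|v|\ge\frac12\|v\|_\infty$ on an interval of length $\gtrsim1$. Thus, for some $c>0$,
\begin{equation}\label{mor2}
[\rho,q]-[j,e]\ge c\|v\|_\infty^{2k+4}+\tfrac32\mathcal R-CR^{-2}m^4\|u\|_\infty^k .
\end{equation}

\emph{Step 2: the quartic correction.} Write
\[
\Lambda(\fm)=(2\pi)^{-3}\int_{\xi_1+\dots+\xi_4=0}\fm(\xi)\prod_{i=1}^4\widehat v(\xi_i),
\]
and let $\zeta=\xi_1+\xi_2$, $d=|\xi_1-\xi_2|$, $d'=|\xi_3-\xi_4|$. By symmetry,
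\[
\mathcal R=\tfrac18\Lambda\big(\zeta^2\widehat b(\zeta)(d^2+d'^2)\big)=\tfrac14\Lambda\big(\zeta^2\widehat b(\zeta)\,dd'\big)+\tfrac18\Lambda\big(\zeta^2\widehat b(\zeta)(d-d')^2\big).
\]
Since $v$ is real, the first term on the right is a positive multiple of
\[
\int\zeta^2\,\widehat b(\zeta)\Big|\int|2\xi-\zeta|\,\widehat v(\xi)\widehat v(\zeta-\xi)\,d\xi\Big|^2d\zeta\ge0 .
\]
On the hyperplane of integration, $\sum\xi_i^3=\frac34\zeta(d^2-d'^2)$. So the second term is the derivative, along the linear flow, of the real quantity
\[
\mathcal B=\Lambda\Big(\frac{\zeta\widehat b(\zeta)}{6i}\,\frac{d-d'}{d+d'}\Big).
\]
By Cauchy--Schwarz at fixed $\zeta$, this quadrilinear form is bounded on $(L^2)^4$ with norm $\lesssim\|\zeta\widehat b\|_1\lesssim R^{-1}$. Also $\|v_t+v_{xxx}\|_2\lesssim m\|u\|_\infty^k$. Hence
\[
\mathcal R\ge\mathcal B'-CR^{-1}m^4\|u\|_\infty^k,\qquad|\mathcal B|\lesssim R^{-1}m^4 .
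\]
Combining this with \eqref{mor1} and \eqref{mor2}, and choosing $R=L^{1/(2k)}$, we obtain
\begin{equation}\label{mor3}
\int_J\|v\|_\infty^{2k+4}dt\le m^CL^{1-1/(2k)}.
\end{equation}

\emph{Step 3: closing the estimate.} We have $\|u-v\|_\infty\le C_1\|u_{>1}\|_\infty$. Split $J$ into $n+1$ intervals $I$ with $\|u\|_{L_I^rL_x^\infty}\le(C_1+1)m$, and with equality on the first $n$. The operator $D^{-1/4}\partial_xP_{\le A}$ has an integrable kernel, so \eqref{lin3} gives
\[
\|v\|_{L_I^6L_x^\infty}\lesssim m+\|f(u)\|_{L_I^{4/3}L_x^1}\lesssim m+m^2\|u\|_{L_I^rL_x^\infty}^{k-1}\le m^C .
\]
Summing over the intervals, we get
\[
L+\|u\|^6_{L_J^6L_x^\infty}\le m^C(n+1).
\]
On each of the first $n$ intervals, $\|v\|_{L_I^rL_x^\infty}\ge1$. Since $6<r<2k+4$, H\"older's inequality forces $\int_I\|v\|_\infty^{2k+4}dt\ge m^{-C}$ there. By \eqref{mor3}, $n\le m^C(n+1)^{1-1/(2k)}$. Thus $n\le m^C$, which proves the proposition.
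\end{proof}

\section{Bilinear estimates on long time intervals}\label{sec4}

In this section $u$ is a smooth solution and $J$ is a compact interval. Spacetime integrals are over $J\times\R$. Define $K_N=\sup_{t\in J}\kappa_N(u(t))$ and
\[
Z_N=N^{4\sigma}\sup_h\iint|\tau_hu_N^+|^2e(u_{\le N/A})+N^{4\sigma}\sum_{A^{-4}N\le M\le N}\sup_h\big\|\partial_x(\tau_hu_N^+\cdot u_M^-)\big\|_{L^2_{t,x}}^2,
\]
\[
Y_N=\sum_{M\ge N}(N/M)^\sigma Z_M,\qquad S_N=\sum_{M\ge N}Z_M .
\]
These quantities are finite. The scaling \eqref{scaling}, with $\lambda$ dyadic, only replaces the index $N$ by $\lambda N$. By \eqref{jensen},
\begin{equation}\label{hl}
\sup_h\iint|\tau_hu_N^+|^2e(u_{\le M})\lesssim N^{-4\sigma}Z_N,\qquad M\le N/A .
\end{equation}
Applying $\|\psi\|_\infty^3\lesssim\|\psi\|_1\|\psi_x\|_2^2$ to $\psi=|u_N^+|^2$ and using \eqref{sup}, we also get
\begin{equation}\label{str}
N^{6\sigma}\|u_N^+\|_{L_t^6L_x^\infty}^6\lesssim K_NZ_N,\qquad N^{8\sigma}\|u_N^+\|_{L^8_{t,x}}^8\lesssim K_N^2Z_N .
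\end{equation}

\subsection{The nonlinear errors}
In this subsection we assume that
\[
K_N\le\eta\le1\quad\text{for all }N\ge A^{-5},
\]
and we write $Y=Y_{A^{-5}}$. A \emph{wave} is a translate of some $u_M^\pm$ with $A^{-4}\le M\le A^4$. A \emph{factor} is either a wave or a translate of some $u_{\le M}$ with $M$ in the same range. By \eqref{sup}, every factor is $O(\eta^\gamma)$ in $L^\infty_{t,x}$. All estimates below are uniform in the translations.

\begin{lemma}\label{products}
Let $\Pi$ be a product of $n\le2k+2$ factors, at least one of which is a wave.
\begin{itemize}
\item[(i)] If $n\ge k$, then $\|\Pi\|_{L^2_{t,x}}^2\lesssim Y$.
\item[(ii)] If $n\ge k+2$ and $w$ is a wave, then $\iint|w|^2|\Pi|\lesssim\eta^\gamma Y$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{str} and \eqref{sup}, $\iint|u_M^+|^{k+4}\lesssim\eta Y$ for $A^{-5}\le M\le A^4$. Let $w$ be a wave of frequency $M$. Then $\iint|w|^2|z|^{k+2}\lesssim\eta Y$ for every wave $z$. The same integral is $O(Y)$ for every factor $z$. Indeed, if $z$ is a translate of $u_{\le M'}$ with $M'\le M/A$, this is \eqref{hl}. If $M'>M/A$, write $u_{\le M'}$ as $u_{\le M/A}$ plus boundedly many dyadic pieces.

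Now use H\"older's inequality for the measure $|w|^2dx\,dt$. In (i), keep a wave $w$ and $\frac k2+1$ other factors of $\Pi$. In (ii), keep $k+2$ factors of $\Pi$, including a wave. Bound the remaining factors in $L^\infty$.
\end{proof}

The nonlinear part of $\partial_t(u_1^-\,\tau_au_1^+)$ is
\[
\cN_a=\partial_xP_1^-f(u)\cdot\tau_au_1^++u_1^-\cdot\tau_a\partial_xP_1^+f(u).
\]
The error in the energy law \eqref{laws} for $u_{\le1}$ is
\[
\cN'=\partial_xu_{\le1}\,\partial_x^2g_1+f(u_{\le1})\,\partial_xg_1 .
\]

\begin{lemma}\label{errors}
Each of $\cN_a$ and $\cN'$ can be written as $\partial_xF+G$, where $F(t)\in W^{1,1}(\R)$ and, for every wave $w$,
\begin{equation}\label{err1}
\iint|G|\lesssim Y,\qquad\iint|w|^2|F|\lesssim\eta^\gamma Y .
\end{equation}
For $\cN_a$ we also have
\begin{equation}\label{err2}
\sup_h\iint\tau_he(u_{\le1/A})\,|F|\lesssim\eta^\gamma Y .
\end{equation}
The constants for $\cN_a$ grow at most polynomially in $|a|$.
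\end{lemma}

\begin{proof}
\emph{Step 1: very high frequencies.} Write
\[
f(u)-f(u_{\le A^2})=\sum_{M>A^2}u_M\big((k+1)u_{\le M/A}^k+H_M\big),
\]
where
\[
H_M=\sum_{i=0}^ku_{\le M}^iu_{\le M/2}^{k-i}-(k+1)u_{\le M/A}^k .
\]
The spectrum of $u_Mu_{\le M/A}^k$ lies in $|\xi|\ge M/4$, so $P_1^\pm$ and $P_{\le1}$ annihilate this term. After rescaling $M$ to $1$, $H_M$ is a sum of products as in Lemma \ref{products}(i). Its $L^2_{t,x}$ norm is scale invariant, so
\[
\|H_M\|_{L^2_{t,x}}^2\lesssim Y_{M/A^5}\le M^\sigma Y .
\]
The contribution of $u_MH_M$ to $\cN_a$ or $\cN'$ consists of terms $z\cdot\cK*(u_MH_M)$. Here $\|\cK\|_1\lesssim1$, and $z$ is a translate of $u_1^\pm$, $\partial_xu_{\le1}$ or $f(u_{\le1})$. In each case $|z|^2$ is dominated by an average of translates of $e(u_{\le2})$. So \eqref{hl} gives
\[
\sup_h\|\tau_hz\cdot u_M\|_{L^2_{t,x}}^2\lesssim M^{-4\sigma}Z_M\lesssim M^{-3\sigma}Y .
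\]
By Cauchy--Schwarz, these terms have total $L^1_{t,x}$ norm $\lesssim\sum_{M>A^2}M^{-\sigma}Y\lesssim Y$. We put them in $G$.

\emph{Step 2: the symbols.} We may now replace $u$ by $u_{\le A^2}$ in $\cN_a$ and $\cN'$. They become sums of $n$-linear Fourier multipliers with $n\in\{k+2,2k+2\}$. The symbols are smooth, and we symmetrize them. Each resulting symbol $\fm(\xi_1,\dots,\xi_n)$ has two properties.
\begin{itemize}
\item[(a)] It is odd on the hyperplane $\sum\xi_i=0$.
\item[(b)] It vanishes unless $|\xi_i|\ge\frac1{2k+2}$ for at least one $i$. For $\cN_a$, it vanishes unless this holds for at least two $i$.
\end{itemize}
For $\cN'$, (a) holds because $\varphi$ is even and each term has an odd number of derivatives. Property (b) holds because $g_1$ has symbol $\varphi(\sum\xi_i)-\prod\varphi(\xi_i)$. For $\cN_a$, (b) follows from the support of the symbol $\psi$ of $P_1^+$. On the hyperplane, the symbol of $\cN_a$ before symmetrization is
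\[
-i\xi_1\big(e^{ia\xi_1}\psi(\xi_1)^2+e^{-ia\xi_1}\psi(-\xi_1)^2\big),
\]
which gives (a).

Decompose $u_{\le A^2}=w^0+w^++w^-$, where
\[
w^0=u_{\le A^{-2}},\qquad w^\pm=\sum_{A^{-2}<M\le A^2}u_M^\pm .
\]
Consider the term with inputs $w^{\iota_1},\dots,w^{\iota_n}$, where $\iota_i\in\{0,+,-\}$. By (b), it vanishes unless at least one $\iota_i$ is nonzero, and at least two in the case of $\cN_a$. We claim that, on the spectrum of the inputs, $\fm$ is a combination with smooth coefficients of the following linear forms:
\begin{itemize}
\item[(1)] $\xi_1+\dots+\xi_n$;
\item[(2)] $\xi_l$ with $\iota_l=0$, allowed only if both signs occur in $\iota$;
\item[(3)] $\xi_i+\xi_l$ with $\iota_i=+$ and $\iota_l=-$, allowed only if $\iota$ has at least three nonzero entries.
\end{itemize}
If only one sign occurs, (b) gives $|\sum\xi_i|\ge\frac1{4k+4}$ wherever $\fm\ne0$ on that spectrum, and we divide by (1). If both signs occur, let $V$ be the common kernel of the allowed forms. Each $\xi\in V$ satisfies $\xi_i=\iota_i\lambda$ for some $\lambda\in\R$, and $\sum\xi_i=0$. Hence $-\xi$ is a permutation of $\xi$. By symmetry and (a), $\fm=0$ on $V$. Taylor's formula in the directions transverse to $V$ proves the claim.

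By (b) we may also multiply this representation by
\[
1-\prod_i\varphi(A\xi_i/2)=\sum_i\big(1-\varphi(A\xi_i/2)\big)\prod_{l<i}\varphi(A\xi_l/2).
\]
Since $P_{>2/A}w^0=0$, we may thus assume that each term of type (2) has an input $P_{>2/A}w^\pm$.

\emph{Step 3: the estimates.} Cut the coefficients off to a compact set and write them as Fourier integrals. Each term becomes an average, with an integrable weight, of products of translates of the inputs. The total weight is controlled by finitely many derivatives of $\fm$, so it is polynomial in $|a|$.

Suppressing translations, the products of types (2) and (3) are
\[
(\partial_xw^0\cdot P_{>2/A}w^\pm)\,\Pi\qquad\text{and}\qquad\partial_x(w^+w^-)\,\Pi .
\]
In both, $\Pi$ is a sum of products of $n-2\ge k$ factors including a wave. The first bilinear expression is $O(Y^{1/2})$ in $L^2_{t,x}$ by \eqref{hl}, because only frequencies $M\ge2/A$ occur in $P_{>2/A}w^\pm$. The second is $O(Y^{1/2})$ by the definition of $Z_M$. By Lemma \ref{products}(i), these terms can be put in $G$.

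The terms of type (1) give $\partial_xF$, where $F$ is an average of products of $n$ factors including a wave. Lemma \ref{products}(ii) completes the proof of \eqref{err1}. For \eqref{err2}, use
\[
e(u_{\le1/A})\lesssim e(u_{\le A^{-3}})+\sum_{A^{-3}<M\le1/A}\big(|u_M|^2+|\partial_xu_M|^2\big).
\]
The sum is dominated by averages of $|w|^2$ over waves $w$, so \eqref{err1} applies to it. For $\cN_a$, each product in $F$ contains two waves of frequency greater than $A^{-2}$. Pair them with $e(u_{\le A^{-3}})$ using \eqref{hl}, and bound the other $k$ factors in $L^\infty$.
\end{proof}

\subsection{The recursion in frequency}

\begin{proposition}\label{recursion}
For a suitable $A$ there is $\eta_1\in(0,1)$ such that the following holds. If $K_M\le\eta\le\eta_1$ for all $M\ge N/\Theta$, then for any $t_0\in J$,
\begin{align}
K_N&\le\kappa_N(u(t_0))+CY_{N/\Theta},\label{rec1}\\
Z_N&\lesssim K_N^2+\eta^\gamma Y_{N/\Theta}.\label{rec2}
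\end{align}
If we only assume $K_N\le\eta_1$, then
\begin{equation}\label{rec3}
Z_N\lesssim1+N^{1+2\sigma}\|u_0\|_2^2\int_J\|u\|_\infty^k\,dt .
\end{equation}
\end{proposition}

\begin{proof}
By scaling, let $N=1$, and write $Y=Y_{1/\Theta}$. Since $\frac d{dt}E[u_{\le1}]=\int\cN'dx$, Lemma \ref{errors} gives \eqref{rec1}. After rescaling, that lemma also applies at each frequency $M\in[A^{-4},1]$, and $Y_{M/A^5}\lesssim Y$ for these $M$. We now prove \eqref{rec2}.

\emph{Separated frequencies.} Let $w=u_1^+$, and compute $e,q$ on $v=u_{\le1/A}$. Put $B=\sup_h\iint|\tau_hw|^2e$. We have
\[
(\partial_t+\partial_x^3)|w|^2=3\partial_x|w_x|^2+\cN_0 .
\]
The functional
\[
\cI(t)=\iint_{x>y}|w(x+h)|^2e(y)\,dx\,dy
\]
is $O(K_1^2)$. By \eqref{laws}, its derivative is $\int(|\tau_hw|^2q-3|\tau_hw_x|^2e)\,dx$, plus two terms in which one density is replaced by its error $\partial_xF+G$.

In these two terms, $G$ contributes at most $\iint|G|$ times the $L_t^\infty L_x^1$ norm of the other density, which is $O(\eta Y)$. The term $\partial_xF$ contributes the integral of $F$ against a translate of the other density. This is $O(\eta^\gamma Y)$ by \eqref{err1} and \eqref{err2}. Therefore
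\[
3\iint|\tau_hw_x|^2e\le\iint|\tau_hw|^2q+C(K_1^2+\eta^\gamma Y).
\]
Now $w=\cK_1*w_x$ and $v_{xx}=\cK_2*v_x$, with $\|\cK_1\|_1\le C_2$ and $\|\cK_2\|_1\le C_2/A$ for an absolute constant $C_2$. Also $q\le\frac32v_{xx}^2+C\|v\|_\infty^ke$. Taking suprema in $h$, we find
\[
B\le\big(C_2^4A^{-2}+C\eta_1^\gamma\big)B+C(K_1^2+\eta^\gamma Y).
\]
Fix $A$ with $C_2^4A^{-2}\le\frac14$, and then take $\eta_1$ small. This gives $B\lesssim K_1^2+\eta^\gamma Y$.

\emph{Comparable frequencies.} Let $w_1=u_1^+$ and $w_2=u_M^+$, where $A^{-4}\le M\le1$. Choose a Schwartz function $\nu$ on $\R^2$ with
\[
\iint\nu(a,a')e^{i(a\xi_1+a'\xi_2)}da\,da'=\frac{\xi_1-\xi_2}{\xi_1+\xi_2}\quad\text{on }[\tfrac12,2]\times[\tfrac M2,2M],
\]
and set
\[
\mu(t,h)=\operatorname{Re}\iint\nu(a,a')\int(\overline{w_1}\,\tau_aw_1)(y+h)\,(\overline{w_2}\,\tau_{a'}w_2)(y)\,dy\,da\,da' .
\]
In Fourier variables, taking the real part averages the multiplier over the pairs $(\xi_1,\xi_2)$ and $(\xi_3,\xi_4)$, and we get
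\[
\mu=(2\pi)^{-3}\int_{\xi_1+\xi_2=\xi_3+\xi_4}\frac{\xi_1-\xi_4}{\xi_1+\xi_2}\,e^{ih(\xi_1-\xi_3)}\,\widehat{w_1}(\xi_1)\widehat{w_2}(\xi_2)\overline{\widehat{w_1}(\xi_3)\widehat{w_2}(\xi_4)} .
\]
On this hyperplane,
\[
\xi_1^3+\xi_2^3-\xi_3^3-\xi_4^3=3(\xi_1+\xi_2)(\xi_1-\xi_3)(\xi_1-\xi_4).
\]
Hence the linear flow contributes exactly $3\partial_h\|\partial_x(\tau_hw_1\cdot\overline{w_2})\|_2^2$ to $\partial_t\mu$.

Take $\cI(t)=\int_{-\infty}^h\mu(t,h')\,dh'$. This is an average of integrals of two densities over $\{x-y<h\}$, so $|\cI|\lesssim K_1^2$. Its derivative is $3\|\partial_x(\tau_hw_1\cdot\overline{w_2})\|_2^2$ plus the contributions of the errors of the two densities. We bound these as above, using \eqref{err1} at frequencies $1$ and $M$. The decay of $\nu$ absorbs the polynomial growth in $a,a'$. This proves \eqref{rec2}.

For \eqref{rec3} we use the same two functionals, but we do not decompose the errors. By Bernstein's inequality, each error is $O(\|u_0\|_2^2\|u\|_\infty^k)$ in $L_x^1$, and each density is $O(1)$ in $L_x^1$. The absorption of $B$ used only $K_1\le\eta_1$.
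\end{proof}

\section{Global spacetime bounds}\label{sec5}

We now combine the two previous sections. The recursion gains a small factor at each step, and this defeats the polynomial loss in Proposition \ref{morawetz}.

\begin{proposition}\label{apriori}
There is $\eta_0>0$ such that the following holds. Let $u$ be a smooth solution, $J\ni0$ a compact interval, and $m=2+\|u_0\|_2$. Suppose that $0<\eta\le\eta_0$ and
\[
\sup_{N\ge1}K_N\le\eta,\qquad\sum_{N\ge1}\kappa_N(u_0)\le\eta .
\]
Then
\begin{equation}\label{ap}
\|u\|_{X(J)}\le m^C,\qquad S_{\Theta^n}\le C\eta^2+\eta^{\gamma n/2}m^C\quad(n\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Let $L=1+\int_J\|u\|_\infty^kdt$. For $N\ge\Theta$, \eqref{rec1} and \eqref{rec2} give $Z_N\lesssim\eta\kappa_N(u_0)+\eta^\gamma Y_{N/\Theta}$. Since $\sum_{M\ge N}Y_M\lesssim S_N$, for small $\eta_0$ we obtain
\[
S_N\le C\eta^2+\eta^{\gamma/2}S_{N/\Theta},\qquad N\ge\Theta,
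\]
with $\eta^{\gamma/2}\le\frac12$. By \eqref{rec3}, $S_1\le S_\Theta+Cm^2L$. Hence $S_1\lesssim m^2L$, and by iteration
\begin{equation}\label{iter}
S_{\Theta^n}\lesssim\eta^2+\eta^{\gamma n/2}m^2L .
\end{equation}

Let $n$ be the least integer with $\eta^{\gamma n/2}m^2L\le1$, and let $N=\Theta^n$. Then
\[
S_N\lesssim1,\qquad1\le N\le\Theta(m^2L)^\delta,\qquad\delta=\frac{2\log\Theta}{\gamma\log(1/\eta_0)} .
\]
Let $\tilde u$ be the rescaling \eqref{scaling} of $u$ with $\lambda=1/N$. Interpolating between \eqref{str} and \eqref{sup}, we have on the rescaled interval
\[
\|\tilde u_M\|_{L_t^pL_x^\infty}\lesssim M^{2/k-3/p},\qquad M\ge1,\quad p\ge6 .
\]
This is summable in $M$ for $p=6$ and $p=r$. Thus Proposition \ref{morawetz} applies to $\tilde u$, with $CN^\sigma m$ in place of $m$. Undoing the scaling gives
\[
L+\|u\|_{L_J^6L_x^\infty}\le(Nm)^{C_3},
\]
where $C_3$ does not depend on $\eta_0$. Choose $\eta_0$ so small that $C_3\delta\le\frac12$. Then $L\le m^CL^{1/2}$, and so $L+\|u\|_{L_J^6L_x^\infty}\le m^C$. In view of \eqref{iter}, this proves the second bound in \eqref{ap}.

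It remains to bound the $X$ norm. By \eqref{sup} and \eqref{rec1},
\[
\|u\|_{L_J^\infty\dot H^\sigma}^2\lesssim m^2+\sum_{M\ge1}K_M\lesssim m^2+S_1\le m^C .
\]
Let $\Gamma(t,x)=\sup_{M>1}M^\sigma|u_M(t,x)|$. Then
\[
|u_{>1}|\lesssim\sum_M\min(M^{2/k},M^{-\sigma}\Gamma)\lesssim\Gamma^{4/k},
\]
so \eqref{str} gives $\iint|u_{>1}|^{2k}\lesssim\iint\Gamma^8\lesssim S_1$. Also $\iint|u_{\le1}|^{2k}\lesssim m^{2k-6}\|u\|^6_{L_J^6L_x^\infty}$. Hence $\|u\|_{L^{2k}_{J,x}}\le m^C$.

Suppose $I\subset J$ and $\|u\|_{X(I)}=\delta_0$, where $\delta_0=\delta_0(k)$ is small. Then \eqref{lin1} and \eqref{leibniz} give $\|D^\sigma f(u)\|_{L_x^1L_I^2}\le m^C$. By H\"older's inequality and \eqref{lin2},
\[
\delta_0\le\|u\|_{L_x^kL_I^{3k}}^{3/5}\|u\|_{L^{2k}_{I,x}}^{2/5}\le m^C\|u\|_{L^{2k}_{I,x}}^{2/5}.
\]
So $J$ contains at most $m^C$ nonoverlapping intervals of this kind, and $\|u\|_{X(J)}\le m^C$.
\end{proof}

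\begin{proof}[Proof of Theorem \ref{criterion}]
The hypothesis and conservation of mass give
\[
\limsup_{N\to\infty}\ \sup_{0\le t<T_+}c_N(u(t))\lesssim\varepsilon_k .
\]
After rescaling we may assume that $\sup_tc_N(u(t))\lesssim\varepsilon_k$ for all $N\ge1$, and that $\sum_{N\ge1}c_N(u_0)^2\le\varepsilon_k^2$.

Fix $T<T_+$. As $M\to\infty$, the smooth solutions with data $P_{\le M}u_0$ converge to $u$ in $C([0,T];H^\sigma)\cap X([0,T])$. By \eqref{env}, for large $M$ they satisfy the hypotheses of Proposition \ref{apriori} on $[0,T]$ with $\eta=C\varepsilon_k^2$, provided $\varepsilon_k$ is small. Thus $\|u\|_{X([0,T])}$ is bounded independently of $T$, and Proposition \ref{local} applies.
\end{proof}

The next proposition replaces the hypothesis on $K_N$ by a condition on the data alone.

\begin{proposition}\label{data}
There is $C_0=C_0(k)$ such that the following holds. Let $u_0\in H^\sigma$, let $N$ be dyadic, and put $m=2+N^\sigma\|u_0\|_2$. If
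\begin{equation}\label{cond}
\sum_{M\ge N}c_M(u_0)^2\le\exp\big(-C_0\sqrt{\log m}\big),
\end{equation}
then $u$ is global and $\|u\|_{X(\R)}\le m^C$.
\end{proposition}

\begin{proof}
By scaling, let $N=1$. Frequency truncation does not increase $c_M$ or the mass. So by Proposition \ref{local} it suffices to treat smooth $u$ satisfying \eqref{cond} and $2+\|u_0\|_2\le m$. By \eqref{env},
\[
\sum_{M\ge1}\kappa_M(u_0)\le\varepsilon:=C\exp\big(-C_0\sqrt{\log m}\big),
\]
and $\varepsilon$ is as small as we wish if $C_0$ is large.

Suppose that $\sup_{M\ge1}K_M\le2\varepsilon$ on a compact interval $J\ni0$. Let $n$ be the largest integer with $\Theta^{2(n+1)}\le\varepsilon^{-1/4}$, so that $n\gtrsim\log(1/\varepsilon)$. Put $N_0=\Theta^{-n-1}$. By \eqref{jensen},
\[
\sup_{M\ge N_0}K_M+\sum_{M\ge N_0}\kappa_M(u_0)\le\eta:=C\varepsilon^{3/4}.
\]
Rescaling $N_0$ to $1$ decreases the mass. So Proposition \ref{apriori} gives $\|u\|_{X(J)}\le m^C$ and, for some $c>0$,
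\[
S_{1/\Theta}\le C\varepsilon^{3/2}+\exp\big(-c\log^2(1/\varepsilon)+C\log m\big)\lesssim\varepsilon^{3/2}.
\]
The last inequality holds for large $C_0$, because $\log^2(1/\varepsilon)\ge\frac14C_0^2\log m$.

Now \eqref{rec1} yields $K_M\le\varepsilon+C\varepsilon^{3/2}\le\frac32\varepsilon$ for all $M\ge1$. The function $t\mapsto\sup_{M\ge1}\kappa_M(u(t))$ is continuous. Hence our assumption holds on every compact $J\ni0$, and so does the bound on $\|u\|_{X(J)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda=2+\|u_0\|_{H^s}$ and $\delta=\frac12\min(s-\sigma,\frac1k)$. Then $c_M(u_0)\lesssim\lambda M^{-\delta}$. Take $N\sim\lambda^p$. The left side of \eqref{cond} is $O_s(\lambda^{2-2\delta p})$, while $\log m\lesssim p\log\lambda$. So \eqref{cond} holds if $p=p(k,s)$ is large. The theorem follows from Propositions \ref{data} and \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint} under condition (ii)]
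Take $b_k=2C_0$. For $M\ge1$ we have $M^\sigma\|P_Mu_0\|_2\lesssim_{u_0}e^{-C_0\sqrt{\log M}}$. The same bound holds for $c_M(u_0)$, by subadditivity of the square root. Since $\sum_{M\ge1}e^{-C_0\sqrt{\log M}}<\infty$, the left side of \eqref{cond} is $o(e^{-C_0\sqrt{\log N}})$. For large $N$ we have $m\le N$, so \eqref{cond} holds. Propositions \ref{data} and \ref{local} finish the proof.
\end{proof}

\section{A monotonicity formula and critical data}\label{sec6}

We prove Theorem \ref{endpoint}(i) by checking the hypothesis of Theorem \ref{criterion}. To control frequency $N$, we measure mass to the left of the ray $x=-N^2t$ and energy to its right.

Fix a smooth, positive, nonincreasing function $\beta_0$ with $\beta_0(z)=1$ for $z\le1$ and $\beta_0(z)=e^{-z}$ for $z\ge2$. Let
\[
\alpha_0(z)=-\int_{-\infty}^zz'\beta_0'(z')\,dz' .
\]
Then $\alpha_0$ is bounded, vanishes for $z\le1$, and satisfies $\alpha_0\ge1-\beta_0$. For $t>0$ and $N\ge1$ put
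\[
y=-x/t,\qquad\alpha=N^2\alpha_0(y/N^2),\qquad\beta=\beta_0(y/N^2),
\]
\[
\cH_N(t)=\|u_0\|_2^2+\int\big(\alpha u^2+6\beta e(u)\big)dx .
\]

\begin{lemma}\label{lyapunov}
If $u$ is a smooth solution and $\frac12\le t'\le t$, then
\[
N^2\|u_N(t)\|_2^2\lesssim\cH_N(t)\lesssim\cH_N(t').
\]
\end{lemma}

\begin{proof}
Since $N^2(1-\beta)^2\le\alpha$ and $|\beta_x|\lesssim1$,
\[
N^2\|u_N\|_2^2\lesssim N^2\|(1-\beta)u\|_2^2+\|(\beta u)_x\|_2^2\lesssim\cH_N .
\]
Let $\omega=\beta_x\ge0$. Then $\beta_t=y\omega$, $\alpha_x=-y\omega$ and $\alpha_t=-y^2\omega$. By \eqref{laws} with $v=u$ and $g=0$,
\[
\cH_N'=-\int\omega\big(y^2\rho-y(j+6e)+6q\big)dx+\int(\alpha_{xxx}\rho+6\beta_{xxx}e)\,dx .
\]
Using $j+6e=6u_x^2+2\theta u^{k+2}$ and \eqref{ids}, we find
\begin{align*}
y^2\rho-y(j+6e)+6q={}&(3u_{xx}+yu-\theta u^{k+1})^2+(3-\theta^2)u^{2k+2}\\
&+6(2-\theta)(k+1)u^ku_x^2-3y\rho_{xx}+\frac{6\theta}{k+2}(u^{k+2})_{xx}.
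\end{align*}
The first three terms are nonnegative. We integrate the last two by parts, using $(y\omega)_{xx}=-\alpha_{xxx}$ and $\omega_{xx}=\beta_{xxx}$. Since $|\alpha_{xxx}|\lesssim t^{-3}$ and $|\beta_{xxx}|\lesssim t^{-3}\beta$, this gives
\[
\cH_N'\le C\int\big(|\alpha_{xxx}|\rho+|\beta_{xxx}|e\big)dx\le Ct^{-3}\cH_N .
\]
Gronwall's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint} under condition (i)]
The hypothesis is invariant under reflection and scaling. So we consider positive times and assume $T_+>1$. Put
\[
W=\int(1+|x|)u_0^2\,dx,\qquad\Phi(R)=\int_0^1\!\int_{|x|\le R}e(u)\,dx\,dt .
\]
We claim that, for $N\ge1$,
\begin{equation}\label{claim}
\sup_{1\le t<T_+}N^2\|u_N(t)\|_2^2\lesssim W+\sum_{l\ge1}e^{-l}\Phi(lN^2).
\end{equation}

Suppose first that $u$ is smooth. By Lemma \ref{lyapunov}, it suffices to bound $\int_{1/2}^1\cH_N\,dt$. We use $j\sim e$ and Kato's identity, which follows from \eqref{laws}:
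\[
\int\chi u^2(t)\,dx+\int_0^t\!\!\int\chi'j=\int\chi u_0^2\,dx+\int_0^t\!\!\int\chi'''u^2 .
\]
First take a nondecreasing $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi'=1$ on $[0,\infty)$, approximated by bounded nondecreasing weights. This gives $\int_0^1\int_0^\infty e\,dx\,dt\lesssim W$.

Next take $\chi=\chi_0(x/N^2)$, where $0\le\chi_0\le1$, $\chi_0=1$ on $(-\infty,-\frac12]$ and $\chi_0=0$ on $[-\frac14,\infty)$. For $\frac12\le t\le1$ this gives
\[
\int\alpha u^2(t)\,dx\lesssim N^2\int\chi u^2(t)\,dx\lesssim W+\Phi(N^2).
\]
Finally, $\beta\lesssim e^{-|x|/N^2}$ for $x<0$ and $t\le1$. These three bounds prove \eqref{claim} for smooth $u$.

In general, consider the smooth solutions with data $P_{\le M}u_0$, $M\to\infty$. Their weighted masses are $O(W)$. By Proposition \ref{local}, \eqref{lin1} and \eqref{lin2}, their derivatives converge to $u_x$ in $L_x^\infty L^2_{[0,1]}$. The solutions themselves converge in $(L^2\cap L^{2k})([0,1]\times\R)$, hence in $L^{k+2}([0,1]\times\R)$. So the corresponding functions $\Phi(R)$ converge and are uniformly $O_u(1+R)$. Passing to the limit at each fixed $t$ and $N$ proves \eqref{claim}.

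We next show that $\Phi(R)=o(R^{1-\sigma})$ as $R\to\infty$. With $M\sim R^{1/2}$,
\[
\Phi(R)\lesssim\sup_{0\le t\le1}\|\partial_xu_{\le M}\|_2^2+R\|\partial_xu_{>M}\|_{L_x^\infty L^2_{[0,1]}}^2+\int_0^1\!\!\int u^{k+2}.
\]
The last term is finite. The first is $o(M^{2-2\sigma})$, because $u([0,1])$ is compact in $H^\sigma$. For the second, note that $P_{>M}=P_{>M/2}P_{>M}$ and that the kernel of $M^\sigma D^{-\sigma}P_{>M/2}$ has $L^1$ norm $O(1)$. So \eqref{lin1} gives
\[
M^\sigma\|\partial_xu_{>M}\|_{L_x^\infty L^2_{[0,1]}}\lesssim\|P_{>M}D^\sigma u_0\|_2+\|P_{>M}D^\sigma f(u)\|_{L_x^1L^2_{[0,1]}}\longrightarrow0,
\]
since $P_{\le M}$ is an approximate identity. Thus $\Phi(R)=o(R^{1-\sigma})$.

By \eqref{claim} and dominated convergence, $\sup_{1\le t<T_+}N^\sigma\|u_N(t)\|_2\to0$ as $N\to\infty$. The same holds on $[0,1]$ by compactness. Theorem \ref{criterion} completes the proof.
\end{proof}

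\begin{remark}\label{open}
\rm Neither argument covers an arbitrary $u_0\in H^{s_k}$. The left side of \eqref{cond} always tends to zero as $N\to\infty$, but it may do so too slowly. The functional $\cH_N$ may be infinite, because rough waves can arrive from $x=+\infty$. By Theorem \ref{criterion}, a solution that fails to scatter forward must satisfy $N_n^{s_k}\|P_{N_n}u(t_n)\|_2>\varepsilon_k$ for some $t_n\in[0,T_+)$ and $N_n\to\infty$. We do not know whether this can happen.
\end{remark}

\end{document}
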